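\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Hom}{\operatorname{Hom}}
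\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\cEnd}{\operatorname{\mathcal{E}nd}}
\newcommand{\cHom}{\operatorname{\mathcal{H}om}}

\title[A short proof of D-equivalence for generalized Kummer type]{A short proof of the D-equivalence conjecture for generalized Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Donovan, Wang and Zhang that birational projective hyperk\"ahler varieties of generalized Kummer type have equivalent derived categories.
Our kernel lives on the square of a single Kummer variety, and comes from convolution with the Fourier transform of an explicit line bundle.
The Lefschetz-Riemann-Roch formula gives its first two Chern classes in closed form.
These allow us to move it along twistor lines and to cross a wall.
The proof uses neither moduli of sheaves, nor lifting of equivalences, nor the Looijenga-Lunts-Verbitsky algebra.
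\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write \(D^b(X)\) for the bounded derived category of coherent sheaves on a smooth projective variety \(X\). Bondal and Orlov \cite{BO} and Kawamata \cite{Kawamata} predicted that this category is unchanged by birational maps which preserve the canonical class. When that class is trivial, the prediction reads as follows.

\begin{conjecture}
Birational smooth projective varieties with trivial canonical bundle have equivalent derived categories.
\end{conjecture}

Bridgeland proved this in dimension three \cite{Bridgeland}. Among hyperk\"ahler varieties, it was proved for moduli spaces on K3 surfaces by Halpern-Leistner \cite{DHL}, for \(K3^{[n]}\)-type by Maulik, Shen, Yin and Zhang \cite{MSYZ}, for OG10 type by Hartlieb and Shah \cite{HS}, and for generalized Kummer type by Donovan, Wang and Zhang \cite{DWZ}. The purpose of this paper is to prove the last result more simply.

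\begin{theorem}[{\cite[Theorem 1.2]{DWZ}}]
\label{thm:main}
Let \(n\geq2\). If two smooth projective hyperk\"ahler varieties \(X\), \(X'\) of generalized Kummer type and dimension \(2n\) are birational, then \(D^b(X)\cong D^b(X')\).
\end{theorem}

Like \cite{DWZ}, we follow the strategy of \cite{MSYZ}. A stable vector bundle which is the kernel of an equivalence is moved along twistor lines by Markman's method \cite{Markman2024}. It remains the kernel of an equivalence, as Kapustka and Kapustka observed \cite{KK}. Two adjacent birational models are then compared with one twisted variety. The difficulty is to find the bundle and to determine the rational isometry of \(H^2\) along which it deforms. In \cite{DWZ} the bundle is built from a moduli space of sheaves on an abelian surface, using Orlov's description of equivalences of abelian varieties and Yang's lifting and splitting theorems \cite{Yang}. The isometry is found through Taelman's theorem on the Looijenga-Lunts-Verbitsky algebra \cite{Taelman} and a study of the action of the sign character on the extended Mukai lattice.

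We replace both steps. On the sum-zero locus \(N\subset A^{n+1}\) we use the Fourier conjugate of tensoring with an invariant ample line bundle on \(N^\vee\). This is visibly an equivariant autoequivalence with locally free kernel, so nothing has to be lifted. We then compute \(c_1\) and \(c_2\) of the induced kernel on the Kummer variety directly (Proposition~\ref{prop:chern}). The computation is short because the isospectral Hilbert scheme is a Lagrangian correspondence. The formula shows both that the kernel deforms and that the isometry is, up to signs, the reflection in the polarization of \(A\). The latter also shortens the lattice argument.

Invariant equivalences of \(N\) were studied by Magni \cite{Magni}, and Foster \cite{Foster} deforms some of the resulting kernels when \(n\) is even. O'Grady \cite{OGrady} used Riemann-Roch to compute discriminants of other bundles on Kummer fourfolds. Our contribution is the choice of kernel and the closed formula for its Chern classes. The arguments in Sections~\ref{sec:deform} and~\ref{sec:wall} are adapted from \cite{Markman2024,KK,MSYZ,DWZ}. We prove them in full and use no result of those four papers. The general theorems we rely on are stated in Sections~\ref{sec:abelian} and~\ref{sec:hk}.

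\subsection*{AI disclosure}
This paper was written by Claude, an AI model. It has not been checked by a human referee.

\subsection*{Conventions}
The ground field is \(\C\). Put \(m=n+1\geq3\) and \(G=S_m\). For an abelian surface \(A\), let \(N\subset A^m\) and \(K\subset A^{[m]}\) be the fibers of summation over \(0\). Both have dimension \(2n\). On a product we write \(a\boxplus a'=\pr_1^*a+\pr_2^*a'\), and on the square of an abelian variety we put \(\dif(x,y)=y-x\). For a bundle \(E\) of rank \(R\), let \(\kappa_2(E)\) be the component of \(\ch(E)e^{-c_1(E)/R}\) in \(H^4\), so that \(c_2(\cEnd E)=-2R\,\kappa_2(E)\). Stability means slope stability.

\section{Preliminaries: Abelian varieties and finite quotients}
\label{sec:abelian}

We begin with the Fourier transform of an ample line bundle.

\begin{theorem}[{\cite[Theorem 2.2, (3.7), Proposition 3.11]{Mukai}}]
\label{thm:mukai}
Let \(\cP\) be the Poincar\'e bundle on \(N\times N^\vee\), let \(\cL\) be an ample line bundle on \(N^\vee\), and let \(\phi_{\cL}:N^\vee\to N\) be the associated isogeny. Then \(V=\pr_{1*}(\cP\otimes\pr_2^*\cL)\) is a simple vector bundle of rank \(p=\chi(\cL)\), its fiber at \(0\) is \(H^0(\cL)\), and
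\[\phi_{\cL}^*V\cong(\cL^{-1})^{\oplus p}.\]
The functor with kernel \(\dif^*V\) is convolution with \(V\). Up to a shift, the Fourier transform identifies it with \(-\otimes\cL\). In particular, it is an autoequivalence of \(D^b(N)\).
\end{theorem}

To pass from \(N\) to \(K\) we use the isospectral scheme \(\Gamma=(K\times_{N/G}N)_{\mathrm{red}}\), with its projections \(h:\Gamma\to K\) and \(b:\Gamma\to N\).

\begin{theorem}[{\cite{BKR,Haiman}, see \cite[Lemma 6.2]{Meachan}}]
\label{thm:bkr}
The map \(h\) is the quotient by \(G\), and it is finite and flat of degree \(m!\). The functor \(Rb_*h^*:D^b(K)\to D^b_G(N)\) is an equivalence.
\end{theorem}

The functor \(\Psi=(h_*Lb^*)^G:D^b_G(N)\to D^b(K)\) is then an equivalence as well, because \(F\mapsto\Psi(F^\vee)^\vee\) is left adjoint to \(Rb_*h^*\). Compare \cite[Proposition 2.8]{Krug}.

The Beauville-Bogomolov-Fujiki form \(q\) gives an orthogonal decomposition
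\[H^2(K,\Z)=H^2(A,\Z)\oplus\Z\delta,\qquad q(\delta)=-2m.\]
Here \(2\delta\) is the class of the exceptional divisor, \(q\) restricts to the intersection form of \(A\), and
\begin{equation}
\label{eq:embedding}
h^*\lambda=b^*\sum_{i=1}^m\pr_i^*\lambda\qquad\text{for }\lambda\in H^2(A,\QQ).
\end{equation}

Let \(K^c\subset K\) be the open set of curvilinear subschemes, and put \(\Gamma^c=h^{-1}(K^c)\). Subschemes supported on at most \(m-3\) points form a locus of codimension at least \(3\). Any other non-curvilinear subscheme contains the first neighborhood of a point, which is a condition of codimension \(4\). So \(K\setminus K^c\) has codimension at least \(3\), and identities in \(H^{\leq4}(K\times K,\QQ)\) can be checked on \(K^c\times K^c\). We abbreviate \(c_2=c_2(K)\).

\begin{lemma}
\label{lem:todd}
The variety \(\Gamma^c\) is smooth, and has the following properties.
\begin{enumerate}
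\item The fixed locus of a transposition \(s\) is a smooth divisor \(\Gamma_s\), and \(h_*[\Gamma_s]=2(m-2)!\,\delta\). The fixed locus of any other nontrivial element of \(G\) has codimension at least \(2\).
\item In \(H^{\leq4}(\Gamma^c,\QQ)\) we have \(\td(\Gamma^c)=h^*\exp(-\delta/2+c_2/24)\).
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard charts of \cite[\S3.6]{Haiman}. Near the support of a curvilinear subscheme, choose analytic coordinates \((x,y)\) such that \(x\) embeds the subscheme in \(\C\). The nearby points of \(A^{[m]}\) are the ideals \((u(x),\,y-v(x))\), with \(u\) monic of degree \(m\) and \(\deg v<m\). The isospectral scheme of \(A^{[m]}\) is obtained by ordering the roots of \(u\), and its pullback along the \'etale translation map \(A\times K\to A^{[m]}\) is \(A\times\Gamma\). This proves smoothness and the claims on fixed loci.

In these charts the ramification divisor \(\sum_s\Gamma_s\) is cut out by the Vandermonde determinant. Its square is the discriminant of \(u\), which defines the exceptional divisor. Hence
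\[-c_1(\Gamma^c)=\sum_s[\Gamma_s]=h^*\delta.\]
The \(\binom m2\) divisors \(\Gamma_s\) are permuted transitively by \(G\), so \(h_*[\Gamma_s]=m!\,\delta/\binom m2\). This proves (1).

The symplectic form of \(K\) is induced by that of \(N\), so the two forms have the same pullback to \(\Gamma^c\). Thus \(\Gamma^c\subset K^c\times N\) is Lagrangian for their difference, and its normal bundle is \(T_{\Gamma^c}^\vee\). As \(T_N\) is trivial, we obtain
\[2\ch_2(T_{\Gamma^c})=h^*\ch_2(T_K)=-h^*c_2.\]
Now (2) follows from the identity \(\td=\exp(c_1/2-\ch_2/12)\) in \(H^{\leq4}\).
\end{proof}

Finally we need the Lefschetz-Riemann-Roch formula. It is the Lefschetz formula in equivariant K-theory \cite[Th\'eor\`eme 3.5]{Thomason}, followed by Grothendieck-Riemann-Roch. If \(g\) acts fiberwise with finite order on a bundle \(F\), with eigenbundles \(F_\zeta\), put \(\ch_g(F)=\sum_\zeta\zeta\ch(F_\zeta)\).

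\begin{theorem}
\label{thm:lrr}
Let \(f:Z\to Z'\) be a finite morphism of smooth quasi-projective varieties which is invariant under an action of \(G\) on \(Z\), and let \(F\) be a \(G\)-linearized bundle on \(Z\). Write \(\nu_g\) for the normal bundle of the fixed locus \(Z^g\). Then
\[\ch\bigl((f_*F)^G\bigr)\td(Z')=\frac1{|G|}\sum_{g\in G}(f|_{Z^g})_*\frac{\ch_g(F|_{Z^g})\td(Z^g)}{\sum_i(-1)^i\ch_g(\wedge^i\nu_g^\vee)}.\]
\end{theorem}

\section{Preliminaries: Hyperk\"ahler manifolds}
\label{sec:hk}

Let \(\Lambda=U^{\oplus3}\oplus\langle-2m\rangle\), with pairing \((\,,)\) and square \(q\). Fix a connected component \(\fM\) of the moduli space of marked manifolds of generalized Kummer type and dimension \(2n\). For \(X\in\fM\) we identify \(H^2(X,\Z)\) with \(\Lambda\). The \emph{period} of \(X\) is the oriented positive plane \(\ell=\langle\operatorname{Re}\sigma_X,\operatorname{Im}\sigma_X\rangle\subset\Lambda_\R\), where \(\sigma_X\) is the symplectic form. The component \(\fM\) orients all positive \(3\)-planes of \(\Lambda_\R\) continuously, in such a way that the K\"ahler cone \(\cK_X\) lies in the convex cone
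\[\cC_\ell=\{\omega\in\ell^\perp\mid q(\omega)>0\text{ and }\ell\oplus\R\omega\text{ is positively oriented}\}.\]
See \cite[\S4]{Markman2011}. The next statement collects the Torelli theorem, the results of Amerik and Verbitsky on walls, and two theorems of Huybrechts.

\begin{theorem}[{\cite[Theorems 2.2, 3.1, 5.16]{Markman2011}, \cite[Theorem 1.19]{AV2015}, \cite[Corollary 1.4]{AV2020}, \cite{Huybrechts}}]
\label{thm:torelli}
There is a constant \(\beta>0\), and for each oriented positive plane \(\ell\) a set \(\cS_\ell\) of primitive classes \(e\in\Lambda\cap\ell^\perp\) with \(0<-q(e)\leq\beta\), such that the following hold.
\begin{enumerate}
\item The map \(X\mapsto\cK_X\) is a bijection from the points of \(\fM\) with period \(\ell\) to the connected components, called chambers, of \(\cC_\ell\setminus\bigcup_{e\in\cS_\ell}e^\perp\).
\item These manifolds are projective if and only if \(\Lambda\cap\ell^\perp\) contains a class of positive square.
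\item A hyperk\"ahler manifold birational to one of them has a marking which makes it a point of \(\fM\) with period \(\ell\).
\end{enumerate}
\end{theorem}

A class has \emph{divisibility one} if its pairing with some integral class is \(1\). By Eichler's criterion, two such classes in \(\Lambda\) with the same square differ by a product of Eichler transvections \cite[Proposition 3.3]{GHS}. These transvections preserve the orientation, have determinant one and act trivially on the discriminant group. They are therefore monodromy operators \cite[Theorem 1.4]{Markman2023}, and we obtain the following.

\begin{theorem}
\label{thm:marking}
If \(u\in H^2(K,\Z)\) and \(D\in\Lambda\) have divisibility one and the same square, then \(K\) has a marking which lies in \(\fM\) and sends \(u\) to \(D\).
\end{theorem}

A hyperk\"ahler structure induces a sphere of complex structures. For the structure given by \(X\in\fM\) and \(\omega\in\cK_X\), their periods are the oriented planes \(\ell'\) in \(W=\ell\oplus\R\omega\), and their K\"ahler classes span the rays \(W\cap\cC_{\ell'}\). A connection is \emph{hyperholomorphic} if its curvature has type \((1,1)\) for all induced complex structures. Recall that a bundle on a compact K\"ahler manifold is polystable if and only if it has a Hermite-Einstein connection \cite{Kobayashi,UY}.

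\begin{theorem}[{\cite[Theorem 2.5, Corollary 8.1]{Verbitsky}}]
\label{thm:verbitsky}
Let \(Z\) be a compact K\"ahler manifold with a hyperk\"ahler structure, possibly reducible.
\begin{enumerate}
\item Let \(F\) be a polystable bundle on \(Z\) with \(c_1(F)=0\). If \(c_2(F)\) has type \((2,2)\) for all induced complex structures, then the Hermite-Einstein connection of \(F\) is hyperholomorphic.
\item A bundle with a unitary hyperholomorphic connection is holomorphic and polystable for each induced complex structure. The dimensions of its cohomology groups do not depend on that structure.
\end{enumerate}
\end{theorem}

Part (1) is stated in \cite{Verbitsky} for stable bundles, but only the connection matters. Indeed, its curvature \(\Theta\) is primitive for every induced complex structure \(J\). By the Hodge-Riemann relations, \(\int c_2(F)\,\omega_J^{\dim Z-2}\) is a fixed positive multiple of \(\|\Theta\|^2-4\|\Theta_J^{0,2}\|^2\). The hypothesis makes \(c_2(F)\) invariant under \(\mathrm{SU}(2)\), so the integral is independent of \(J\). Since \(\Theta_J^{0,2}\) vanishes for one \(J\), it vanishes for all.

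The last tool is the twisted form of the criterion of Bondal, Orlov and Bridgeland.

\begin{theorem}[{\cite[Theorem 3.2.1]{Caldararu}}]
\label{thm:bo}
Let \(X,Y\) be smooth projective varieties of equal dimension with trivial canonical bundles and Brauer classes \(\alpha,\alpha'\). Let \(E\) be an \(\alpha\boxtimes\alpha'\)-twisted vector bundle on \(X\times Y\), and put \(E_x=E|_{\{x\}\times Y}\). Then \(E\) induces an equivalence \(D^b(X,\alpha^{-1})\to D^b(Y,\alpha')\) if and only if
\begin{equation}
\label{eq:bo}
\Hom(E_x,E_x)=\C\ \text{ for all }x,\qquad\Ext^*(E_x,E_{x'})=0\ \text{ for all }x\neq x'.
\end{equation}
\end{theorem}

\section{Construction of the kernel}
\label{sec:kernel}

Fix an integer \(d>0\) and set \(t=4md\). Let \(A\) be an abelian surface with \(\NS(A)=\Z H\), where \(H\) is a polarization of type \((1,d)\). The dual polarization \(\hat H\) on \(A^\vee\) also has type \((1,d)\), and \(\phi_{\hat H}^*H=d\hat H\). Put \(\theta=\sum_i\pr_i^*H\in H^2(N,\Z)\).

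The dual of \(N\) is \(N^\vee=(A^\vee)^m/A^\vee\), and we write its points as \((\xi_1,\dots,\xi_m)\). Choose a line bundle \(\cL_0\) of class \(2\hat H\), and define an ample line bundle on \(N^\vee\) by
\[\cL=\bigotimes_{i\neq j}(\xi_i-\xi_j)^*\cL_0.\]
Permuting the factors gives \(\cL\) a \(G\)-linearization which is trivial on the fiber at the origin. The Poincar\'e bundle has such a linearization too. Hence the bundle \(V\) of Theorem~\ref{thm:mukai} is \(G\)-linearized, and \(P=\dif^*V\) is linearized for the diagonal action on \(N\times N\). Our kernel is
\[E=\bigl((h\times h)_*(b\times b)^*P\bigr)^G,\]
where \(G\) acts diagonally on \(\Gamma\times\Gamma\).

\begin{proposition}
\label{prop:equivalence}
The sheaf \(E\) is a vector bundle of rank \(R=m!\,p\) on \(K\times K\), and it is the kernel of an autoequivalence of \(D^b(K)\).
\end{proposition}

\begin{proof}
The first claim holds because \(h\times h\) is finite and flat of degree \((m!)^2\), and \(G\) acts generically freely. By Theorem~\ref{thm:mukai}, \(P\) induces an autoequivalence of \(D^b(N)\). Being linearized, it also induces an autoequivalence \(\Phi_P\) of \(D^b_G(N)\) \cite[Lemma 5]{Ploog}. Base change and the projection formula show that \(E\) is the kernel of \(\Psi\circ\Phi_P\circ Rb_*h^*\).
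\end{proof}

To apply Theorem~\ref{thm:lrr} to \(E\), we need two facts about \(V\).

\begin{lemma}
\label{lem:V}
We have \(\ch(V)=p\,e^{-\theta/t}\). A transposition \(s\) has trace \(pd/t^2\) on the fiber of \(V\) at each of its fixed points in \(N\).
\end{lemma}

\begin{proof}
The \(i\)-th coordinate of \(\phi_{\cL}(\xi)\) is \(4\phi_{\hat H}(m\xi_i-\sum_j\xi_j)\). Pull back along the isogeny \(\{\sum_i\xi_i=0\}\to N^\vee\), and put \(\hat\theta=\sum_i\xi_i^*\hat H\). Then \(c_1(\cL)\) becomes \(4m\hat\theta\), and \(\phi_{\cL}^*\theta\) becomes \(16m^2d\,\hat\theta\). Hence \(\phi_{\cL}^*\theta=t\,c_1(\cL)\), and the first claim follows from Theorem~\ref{thm:mukai}.

We may take \(s=(12)\). As \(m\geq3\), its fixed locus in \(N\) is isomorphic to \(A^{m-2}\), hence connected. So it suffices to compute the trace on \(V_0=H^0(\cL)\). Again because \(m\geq3\), the fixed locus in \(N^\vee\) is the abelian subvariety \(S=\{\xi_1=\xi_2\}\). The element \(s\) acts trivially on \(\cL|_S\), and by \(-1\) on the normal bundle of \(S\), which is trivial of rank two. By the holomorphic Lefschetz formula, the trace is \(\chi(\cL|_S)/4\).

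The isogeny
\[S\times A^\vee\to N^\vee,\qquad(\zeta,\xi)\mapsto\zeta+(\xi,-\xi,0,\dots,0)\]
has degree \(16\) and turns \(s\) into \((\id,-\id)\). The pullback of \(c_1(\cL)\) therefore has no component in \(H^1\otimes H^1\), and it equals \(c_1(\cL|_S)\boxplus8m\hat H\). Taking Euler characteristics gives \(16p=64m^2d\,\chi(\cL|_S)\). So the trace is \(p/(16m^2d)=pd/t^2\).
\end{proof}

Define an isometry \(\psi\) of \(H^2(K,\QQ)\) and a class \(B\) by
\begin{equation}
\label{eq:psi}
\psi(\lambda+a\delta)=-\lambda+\frac{(\lambda,H)}{d}H+a\delta\quad\bigl(\lambda\in H^2(A,\QQ)\bigr),\qquad B=-\frac Ht-\frac\delta2.
\end{equation}
Thus \(\psi\) fixes \(H\) and \(\delta\), and is \(-1\) on their orthogonal complement. Under \(q\) it corresponds to the tensor
\[[\psi]=-\Delta+\frac1dH\otimes H-\frac1{2m}\delta\otimes\delta\ \in H^2(K,\QQ)\otimes H^2(K,\QQ),\]
where \(\Delta\in H^2(A)\otimes H^2(A)\) is the middle K\"unneth component of the diagonal of \(A\).

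\begin{proposition}
\label{prop:chern}
The kernel \(E\) satisfies
\[\frac{c_1(E)}R=B\boxplus B,\qquad\frac{\kappa_2(E)}R=-\frac{c_2\boxplus c_2}{24}-\frac{d}{nt^2}[\psi].\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:lrr} to \(f=h\times h:\Gamma^c\times\Gamma^c\to K^c\times K^c\) and the bundle \((b\times b)^*P\), working in \(H^{\leq4}\). By Lemma~\ref{lem:todd}(1), elements other than the identity and the transpositions have fixed loci of codimension at least \(4\). They do not contribute.

\emph{The identity.} On \(A\times A\) write \(\dif^*H=H\boxplus H-\gamma\), with \(\gamma\in H^1\otimes H^1\). The class \(\dif^*(H^2/2)\) is \(d\) times the diagonal, so its middle K\"unneth component gives
\[\gamma^2/2=d\Delta-H\otimes H.\]
On \(N\times N\) put \(\gamma_{ij}=(\pr_i\times\pr_j)^*\gamma\), and \(\gamma_\sigma=\sum_i\gamma_{i\sigma(i)}\) for \(\sigma\in G\). By Lemma~\ref{lem:V},
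\begin{equation}
\label{eq:chP}
\ch(P)=p\exp\Bigl(\frac{\gamma_{\id}-\theta\boxplus\theta}{t}\Bigr).
\end{equation}
Before applying \(f_*\) we may average over \(G\times G\), which permutes the \(\gamma_\sigma\) transitively. The coordinates on \(N\) sum to zero, so all rows and columns of \((\gamma_{ij})\) sum to zero. It follows that \(\sum_\sigma\gamma_\sigma=0\), and that \(\sum_{k\neq i,\,l\neq j}\gamma_{kl}=\gamma_{ij}\) for fixed \(i,j\). Hence
\[\frac1{m!}\sum_\sigma\gamma_\sigma^2=\frac1m\sum_{i,j}\gamma_{ij}^2+\frac1{m(m-1)}\sum_{i\neq k,\ j\neq l}\gamma_{ij}\gamma_{kl}=\frac1n\sum_{i,j}\gamma_{ij}^2.\]
(This is the classical variance of a permutation statistic \cite{Hoeffding}. The same average occurs in \cite[Lemma 5.1]{DWZ}.) By \eqref{eq:embedding}, the pullback of \(\sum_{i,j}\gamma_{ij}^2\) under \(b\times b\) is \(f^*(\gamma^2)\), where we regard \(\gamma^2\) as a class in \(H^2(K)\otimes H^2(K)\). Using Lemma~\ref{lem:todd}(2) and \(f_*f^*=(m!)^2\), we find that the identity contributes
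\[R\,e^{B\boxplus B}\Bigl(1+\frac{c_2\boxplus c_2}{24}+\frac{d\Delta-H\otimes H}{nt^2}\Bigr).\]

\emph{The transpositions.} The fixed locus of \(s\) is \(\Gamma_s\times\Gamma_s\). It has codimension \(2\), so only the degree zero part of the integrand matters, and \(s\) acts by \(-1\) on its normal bundle. By Lemmas~\ref{lem:todd}(1) and~\ref{lem:V}, the transpositions together contribute
\[\frac1{m!}\binom m2\cdot\frac14\cdot\frac{pd}{t^2}\cdot\bigl(2(m-2)!\bigr)^2\,\delta\otimes\delta=R\,\frac{d}{nt^2}\cdot\frac{\delta\otimes\delta}{2m}.\]

Adding the two contributions and dividing by \(\td(K\times K)=1+(c_2\boxplus c_2)/12\) gives the result.
\end{proof}

\section{Deformation along twistor lines}
\label{sec:deform}

We first show that \(E\) is stable. The method is due to Stapleton \cite{Stapleton}, and is applied to similar kernels in \cite{Markman2024,Foster,DWZ}.

\begin{lemma}
\label{lem:stable}
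For all sufficiently small real \(\epsilon>0\), the class \(\omega_\epsilon=H-\epsilon\delta\) is K\"ahler and \(E\) is stable with respect to \(\omega_\epsilon\boxplus\omega_\epsilon\).
\end{lemma}

\begin{proof}
The first claim holds because \(H\) comes from an ample class on \(N/G\), and \(-\delta\) is ample relative to \(N/G\).

By Theorem~\ref{thm:mukai}, \(P\) is simple, and its pullback under an isogeny is a sum of copies of one line bundle. It is therefore polystable \cite[Lemma 3.2.3]{HL}, and hence stable, with respect to \(\theta\boxplus\theta\). Consider \(Q=\bigoplus_{\sigma\in G}(\id\times\sigma)^*P\). The group \(G\times G\) acts on \(Q\) and permutes the summands transitively. The summands are stable of equal slope, and by \eqref{eq:chP} they have distinct first Chern classes. A saturated subsheaf of the same slope as \(Q\) is thus a sum of some of them. So every invariant subsheaf of rank strictly between \(0\) and \(R\) has smaller slope than \(Q\).

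For a subsheaf \(F\subset E\) with \(0<\rk F<R\), put \(\xi_F=c_1(F)/\rk F-c_1(E)/R\). Let \(L=H\boxplus H\). Let \(N^\circ\subset N\) be the locus where \(G\) acts freely, whose complement has codimension \(2\), and let \(K^\circ=N^\circ/G\subset K\). A multiple of \(L^{4n-1}\) is represented by a complete intersection curve in \(K^\circ\times K^\circ\). The pullback of \(E\) to \(N^\circ\times N^\circ\) is the restriction of \(Q\), and the pullback of \(F\) extends to an invariant subsheaf of \(Q\). Hence \(\xi_F\cdot L^{4n-1}<0\). As \(L\) is integral, this number is at most \(-1/R^2\).

Fix an ample class \(L'=\omega_{\epsilon_0}\boxplus\omega_{\epsilon_0}\), and embed \(E\) in a sum of copies of a line bundle of class \(a\). Then \((\rk F)a-c_1(F)\) is effective or zero. Since \(L\) and \(L'\) are nef, the numbers \(\xi_F\cdot L^{4n-1-j}L'^j\) are bounded above independently of \(F\). So for all sufficiently small \(\eta>0\) we have \(\xi_F\cdot(L+\eta L')^{4n-1}<0\) for every \(F\). Finally, \(L+\eta L'\) is proportional to \(\omega_\epsilon\boxplus\omega_\epsilon\) with \(\epsilon=\eta\epsilon_0/(1+\eta)\).
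\end{proof}

Fix any marking of \(K\) which lies in \(\fM\), and regard \(\psi\) and \(B\) as defined on \(\Lambda_\QQ\). The isometry \(\psi\) is \(-1\) on the period \(\ell_0\) of \(K\) and fixes \(\omega_\epsilon\). So it preserves the oriented plane \(\ell_0\) and the orientation of positive \(3\)-planes. In particular \(\psi(\cC_\ell)=\cC_{\psi\ell}\) for all \(\ell\). For \(X\in\fM\), let \(\alpha_X\) be the Brauer class obtained by exponentiating \(2\pi iB^{0,2}\in H^2(X,\mathcal O_X)\). It is trivial if \(B\in\NS(X)_\QQ+\Lambda\). The aim of this section is the following.

\begin{proposition}
\label{prop:deform}
Let \(X,Y\in\fM\) have periods \(\ell\) and \(\psi\ell\). Suppose that \(X\) is projective and that \(\psi(\cK_X)\) meets \(\cK_Y\). Then \(Y\) is projective, and \(D^b(X,\alpha_X^{-1})\cong D^b(Y,\alpha_Y)\).
\end{proposition}

Throughout the deformation we keep the smooth manifold \(M\) underlying \(K\), and the smooth bundle on \(M\times M\) underlying \(E\). By Proposition~\ref{prop:chern}, \(\det E=\cN\boxtimes\cN\) for a line bundle \(\cN\) of class \(RB\). Fix a Chern connection on \(\cN\), with curvature \(\Theta_0\). All connections on \(E\) are required to induce the resulting connection on \(\det E\). They correspond bijectively to the connections on \(\cEnd E\) for which multiplication is parallel, and likewise for their \((0,1)\)-parts.

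Let \(X,Y\) be complex structures on \(M\). A \emph{twisted structure} on \(E\) over \(X\times Y\) is the \((0,1)\)-part \(\bar\partial\) of a connection on \(E\) which makes \(\cEnd E\) holomorphic. Then \(\bar\partial^2\) is the scalar form \((\Theta_0\boxplus\Theta_0)^{0,2}/R\). Subtracting local \(\bar\partial\)-primitives of \(\Theta_0^{0,2}/R\) on the two factors makes the operator locally integrable. The resulting local holomorphic bundles glue to an \(\alpha_X\boxtimes\alpha_Y\)-twisted bundle, since \(\Theta_0/R\) represents \(-2\pi iB\). (This fixes our sign convention for twisted sheaves.) The scalar terms cancel on \(\cHom(E_x,E_{x'})\), which is therefore a holomorphic bundle on \(Y\) with cohomology \(\Ext^*(E_x,E_{x'})\).

We call a pair \((\ell,\omega)\) with \(\omega\in\cC_\ell\) \emph{good} if there exist
\begin{itemize}
\item complex structures \(X,Y\) on \(M\), deformed from that of \(K\) within \(\fM\), with periods \(\ell,\psi\ell\) and with \(\omega\in\cK_X\), \(\psi\omega\in\cK_Y\), and
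\item a twisted structure on \(E\) over \(X\times Y\) which satisfies \eqref{eq:bo}, and for which \(\cEnd E\) is polystable with respect to \(\omega\boxplus\psi\omega\).
\end{itemize}
By Proposition~\ref{prop:equivalence} and Lemma~\ref{lem:stable}, the pair \((\ell_0,\omega_\epsilon)\) is good for small \(\epsilon\). A subspace or a vector of \(\Lambda_\R\) is called \emph{generic} if no nonzero element of \(\Lambda\) is orthogonal to it.

\begin{lemma}
\label{lem:moves}
Let \((\ell,\omega)\) be good. Then a pair \((\ell',\omega')\) with \(\omega'\in\cC_{\ell'}\) is good in each of the following cases.
\begin{enumerate}
\item \(\ell'\oplus\R\omega'=\ell\oplus\R\omega\).
\item \(\ell'=\ell\), and this plane is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the hyperk\"ahler metrics on \(X\) and \(Y\) with K\"ahler classes \(\omega\) and \(\psi\omega\). Put \(W=\ell\oplus\R\omega\). As \(\psi:W\to\psi W\) is an oriented isometry, it matches a quaternionic triple for the first metric with one for the second. This gives a hyperk\"ahler structure on \(M\times M\). Its induced complex structures are products \(X'\times Y'\), with periods \((\ell',\psi\ell')\) and K\"ahler classes proportional to \(\omega'\boxplus\psi\omega'\), for the pairs \((\ell',\omega')\) in (1).

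On each such product \(\psi\) is a Hodge isometry, so \([\psi]\) has type \((2,2)\). So does \(c_2\boxplus c_2\). By Proposition~\ref{prop:chern} and Theorem~\ref{thm:verbitsky}(1), the Hermite-Einstein connection of \(\cEnd E\) is hyperholomorphic. Multiplication on \(\cEnd E\) is a holomorphic section of a Hermite-Einstein bundle of degree zero, so it is parallel by the Bochner formula. The connection therefore comes from a connection \(\nabla\) on \(E\), whose \((0,1)\)-part on \(X\times Y\) is the given one. The holonomy of \(\nabla\) is bounded modulo scalars and has unitary determinant, so \(\nabla\) preserves a Hermitian metric.

The trace-free curvature of \(\nabla\) has type \((1,1)\) on every \(X'\times Y'\). So \(\nabla\) defines a twisted structure there, with \(\cEnd E\) polystable. The unitary connection induced on \(\cHom(E_x,E_{x'})\) is hyperholomorphic, because the scalar parts of the curvature cancel. By Theorem~\ref{thm:verbitsky}(2), condition \eqref{eq:bo} passes from \(Y\) to \(Y'\).

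(2) The manifolds \(X\), \(Y\) and \(X\times Y\) have no nonzero rational \((1,1)\)-classes. By Theorem~\ref{thm:torelli}, \(\omega'\) and \(\psi\omega'\) are K\"ahler. Every coherent sheaf on \(X\times Y\) has degree zero, so polystability does not depend on the K\"ahler class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deform}]
By Lemma~\ref{lem:moves}(1), goodness of a pair depends only on the positive \(3\)-plane it spans. For small irrational \(\epsilon\), the space \(W_0=\ell_0\oplus\R\omega_\epsilon\) is good, and it is generic because \(\NS(K)=\Z H\oplus\Z\delta\). We claim that every generic positive \(3\)-plane \(W\) is good.

The oriented bases of positive \(3\)-planes form a connected open subset \(\Omega\subset\Lambda_\R^3\). Generic vectors are dense in any generic subspace, so \(W_0\) and \(W\) have oriented bases of generic vectors. Join these bases by a finite chain of overlapping open boxes \(O_1\times O_2\times O_3\subset\Omega\), and choose a triple of generic vectors in each overlap. Within a box we can change one vector at a time. We obtain a chain of positive \(3\)-planes from \(W_0\) to \(W\) in which consecutive members contain a common generic plane. The claim now follows from Lemma~\ref{lem:moves}.

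The set \(\cK_X\cap\psi^{-1}(\cK_Y)\) is open in \(\ell^\perp\) and nonempty, so it contains a class \(\omega\) with \(\ell\oplus\R\omega\) generic. Then \((\ell,\omega)\) is good. The two complex structures it provides are isomorphic to \(X\) and \(Y\) as marked manifolds, by Theorem~\ref{thm:torelli}(1). As \(\psi\) is rational, \(Y\) is projective by Theorem~\ref{thm:torelli}(2). The twisted bundle \(E\) on \(X\times Y\) is algebraic by GAGA, and Theorem~\ref{thm:bo} gives the equivalence.
\end{proof}

\section{Crossing a wall}
\label{sec:wall}

Let \(\ell\) be the period of a projective point of \(\fM\), and let \(w\in\cS_\ell\). Following \cite[\S2]{MSYZ} and \cite[\S6]{DWZ}, we choose \(d\) and the marking of \(K\) so that the twist vanishes at the period \(\ell\), while \(\psi\) does not take \(w^\perp\) to a wall.

\begin{lemma}
\label{lem:D}
There is a class \(D\in\Lambda\cap\ell^\perp\) of divisibility one with \(0<\sqrt\beta\,|(D,w)|<q(D)/2\).
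\end{lemma}

\begin{proof}
The lattice \(\Lambda\cap\ell^\perp\) is hyperbolic and \(q(w)<0\), so it contains a primitive class \(v\perp w\) with \(q(v)>0\). Complete \(v\) to a basis \(v,D_0\) of \(\Lambda\cap(\QQ v+\QQ w)\), and put \(D_k=D_0+kv\). The pairing \((D_k,w)\) is nonzero and independent of \(k\), while \(q(D_k)\to\infty\).

The class \(D_k\) has divisibility one unless it lies in the radical of \(\Lambda/r\Lambda\) for some prime \(r\). This radical is zero if \(r\nmid2m\), and a line if \(r\mid2m\). As \(v\) and \(D_0\) are independent modulo every prime, we need only avoid at most one residue of \(k\) modulo each \(r\mid2m\). The Chinese remainder theorem gives arbitrarily large such \(k\).
\end{proof}

Fix such a class \(D\), and carry out the construction of Section~\ref{sec:kernel} with \(d=q(D)/2\).

\begin{proposition}
\label{prop:wall}
There is a marking of \(K\) in \(\fM\) such that \(B\in\QQ D+\Lambda\), and \(\psi(w)\) is not proportional to any element of \(\cS_{\psi\ell}\).
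\end{proposition}

\begin{proof}
Since \(H\) is primitive in \(H^2(A,\Z)\cong U^{\oplus3}\), there is an isotropic class \(z\in H^2(A,\Z)\) with \((H,z)=1\). Put
\[u=H+2md\,\delta+4m^3d^2z.\]
Then \((u,z)=1\) and \(q(u)=2d-8m^3d^2+8m^3d^2=2d\). By Theorem~\ref{thm:marking}, we can choose the marking so that \(u=D\). Then
\[B=-\frac Dt+m^2d\,z,\qquad H\equiv D\pmod{d\Lambda}.\]

Suppose that \(a\psi(w)=ce\), with \(e\in\cS_{\psi\ell}\) and coprime integers \(a>0\) and \(c\). From \(a^2q(w)=c^2q(e)\) we get \(a^2\mid q(e)\), so \(a\leq\sqrt\beta\). On the other hand, \(a\psi(w)\) is integral and \(H\) is primitive, so \eqref{eq:psi} gives \(d\mid a(H,w)\). Hence \(d\mid a(D,w)\). This is impossible, since \(0<a|(D,w)|<d\) by Lemma~\ref{lem:D}.
\end{proof}

By Theorem~\ref{thm:torelli}(3), the next statement implies Theorem~\ref{thm:main}.

\begin{theorem}
If \(X,X'\in\fM\) are projective and have the same period \(\ell\), then there is an exact equivalence \(D^b(X)\cong D^b(X')\).
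\end{theorem}

\begin{proof}
The classes in \(\cS_\ell\) have bounded square, and \(q\) is negative definite on \(x^\perp\cap\ell^\perp\) for \(x\in\cC_\ell\). So the hyperplanes \(e^\perp\), \(e\in\cS_\ell\), are locally finite in \(\cC_\ell\). A general segment from \(\cK_X\) to \(\cK_{X'}\) crosses finitely many of them, one at a time. By Theorem~\ref{thm:torelli}, each chamber it meets is the K\"ahler cone of a projective point of \(\fM\). We may thus assume that there are a class \(w\in\cS_\ell\) and an open ball \(O\subset\cC_\ell\) centered on \(w^\perp\), such that the two halves of \(O\setminus w^\perp\) lie in \(\cK_X\) and \(\cK_{X'}\).

Choose \(K\) and its marking for this \(w\) as in Proposition~\ref{prop:wall}. Since \(D\in\ell^\perp\), the classes \(\alpha_X\) and \(\alpha_{X'}\) are trivial. The hyperplane \(\psi(w)^\perp\) differs from each of the locally finite hyperplanes \(e^\perp\), \(e\in\cS_{\psi\ell}\). So some point of \(\psi(O\cap w^\perp)\) lies in a chamber of \(\cC_{\psi\ell}\), which is \(\cK_Y\) for some \(Y\in\fM\). Being open, \(\cK_Y\) meets both \(\psi(\cK_X)\) and \(\psi(\cK_{X'})\). Two applications of Proposition~\ref{prop:deform} give
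\[D^b(X)\cong D^b(Y,\alpha_Y)\cong D^b(X').\qedhere\]
\end{proof}

\end{document}
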